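\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\title{On products of three primes in arithmetic progressions with one very small factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every invertible class to a large modulus $q$ contains a product $p_1p_2p_3$ of primes with $p_1,p_2\leq q$ and $p_3\leq(\log q)^2(\log\log q)^{12}$. Earlier work gives $p_3\ll(\log q)^{16}$, and $p_3\ll(\log q)^4$ on the Generalised Riemann Hypothesis. The proof applies the trace method to small graphs whose vertices and edges are both selected by a sieve. It also uses bounds for Kloosterman sums and the recent zero-free half-plane for Dirichlet $L$-functions.
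\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is about representing residue classes by products of few small primes. Let $q$ be a large integer, let $G=(\mathbb Z/q\mathbb Z)^*$, and write $E_k(x)$ for the set of classes in $G$ which contain a product of exactly $k$ primes, each at most $x$. Erd\H{o}s, Odlyzko and S\'ark\"ozy \cite{EOS} conjectured that $E_2(q)=G$. This is open even on the Generalised Riemann Hypothesis (GRH), and it is natural to allow a third prime.

Ramar\'e and Walker \cite{RW} proved that $E_3(q^{16/3})=G$, and Szab\'o \cite{Sz} that $E_3(q^{6/5+\epsilon})=G$. Matom\"aki and Ter\"av\"ainen \cite{MT} lowered the exponent to $1+\epsilon$, and to $1$ for cube-free $q$. Once two of the primes are at most $q$, the size of the third measures the distance from the conjecture. Banks and Shparlinski \cite{BS} showed that if the $L$-functions mod $q$ have no zeros in $\Re s>\sigma_0$, then one may take $p_1,p_2\leq q$ and $p_3\ll(\log q)^{2/(1-\sigma_0)}$. By a recent theorem of OpenAI \cite{OA}, the value $\sigma_0=7/8$ is admissible. This gives $p_3\ll(\log q)^{16}$, while GRH would give $p_3\ll(\log q)^4$. Our main result goes beyond both bounds.

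\begin{theorem}\label{t1}
Let $q$ be sufficiently large and $(a,q)=1$. Then there are primes
\[
p_1,p_2\leq q,\qquad p_3\leq(\log q)^2(\log\log q)^{12}
\]
such that $p_1p_2p_3\equiv a\pmod q$.
\end{theorem}

No condition is placed on the factorisation of $q$. In particular, the least product of three primes in any invertible class is at most $q^2(\log q)^2(\log\log q)^{12}$, where \cite{Sz} gave $q^{18/5+\epsilon}$. This is within a power of $\log\log q$ of the bound $(\phi(q)\log q)^2$ which GRH gives for the least prime \cite{LLS}.

Theorem \ref{t1} comes from an asymptotic formula in which the third prime may be restricted to any large enough set. Write $\LL=\log q$ and $K=\log\log q$. Fix a smooth function $\Psi\geq0$, supported on $[1/2,1]$ and with integral $1$, and put
\[
r(b)=\sum_{p_1p_2\equiv b\ (\mathrm{mod}\ q)}\Psi(p_1/q)\Psi(p_2/q)\log p_1\log p_2 .
\]

\begin{theorem}\label{t2}
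Fix $A\geq3$, let $q$ be large and let $Y\leq\LL^A$. Let $\cY$ be a set of $n$ primes which are at most $Y$ and do not divide $q$, where $n\geq\max(\LL^2,\LL Y^{2/5})$. Then for every $a\in G$,
\[
\sum_{y\in\cY}r(a/y)=\frac{nq^2}{\phi(q)}\bigg(1+O\bigg(\frac1K+K^{5/2}\Big(\frac{\LL^2}{n}\Big)^{1/4}\bigg)\bigg).
\]
\end{theorem}

Let us describe the argument. The approach of \cite{BS} needs the average of $\chi(y)$ over $y\in\cY$ to be smaller than about $1/\LL$ for every non-trivial $\chi$. We have no such bound, so we work mostly with residues. After Cauchy--Schwarz, we have to understand pairs of primes in the classes $ay/u$ and $ay'/u$ which are linked by a prime in the class $u/(yy')$. Replace the primes by sifted numbers and fix $u$. This gives a graph on $\cY$ in which each vertex and each edge survives with probability roughly $1/\LL$. Its degree is roughly $n/\LL^2$, which explains the exponent $2$. The graph is so small that walks of length $O(K)$ control its spectrum, and a sieve can count such walks on average over $u$. We are then left with the characters whose average over $\cY$ exceeds $K^{-5}$, and we show that the primes up to $q$ have very little Fourier mass on them.

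Several ingredients have earlier sources. Sieve majorants were used in this problem in \cite{Sz,MT}, and our use of Cauchy--Schwarz resembles the densification step of Conlon, Fox and Zhao \cite{CFZ}. The walk count is a crude form of that of F\"uredi and Koml\'os \cite{FK}, and Helfgott and Radziwi\l\l\ \cite{HR} applied the trace method to graphs defined by divisibility. Sorting characters by the size of a short prime sum, and amplifying by its powers, goes back to Matom\"aki and Radziwi\l\l\ \cite{MR}. Exploiting the sparse support of those powers is an idea of Matom\"aki and Ter\"av\"ainen \cite{MTshort}, based on work of Heath-Brown \cite{HBsmooth}.

Since $\cY$ is arbitrary, Theorem \ref{t2} also limits how exceptions to the binary conjecture can cluster.

\begin{theorem}\label{t3}
Fix $A\geq3$, let $q$ be large, and let $a\in G$ and $Y\leq\LL^A$. The number of primes $y\leq Y$ with $y\nmid q$ and $a/y\notin E_2(q)$ is less than $\max(\LL^2K^{11},\LL Y^{2/5})$.
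\end{theorem}

We do not prove that $E_2(q)=G$, and we do not address how far below $q$ all three primes can be taken. We also cannot pass the exponent $2$ in Theorem \ref{t1}. Even square-root cancellation in every character sum over $\cY$ would give only this exponent by the approach of \cite{BS}. The exponent $12$ has not been optimised.

For related results on smooth moduli, on multiplicative functions and on ray class groups, see \cite{KMT}, \cite{MTLinnik} and \cite{Xie} respectively.

\section{Notation and Fourier analysis}

We identify an element of $G$ with its least positive residue, and a quotient such as $a/y$ is taken in $G$. We write $\E$ for the average over $G$. For $g:G\to\mathbb C$ put $\|g\|^2=\E|g|^2$ and $\hat g(\chi)=\E\,g\bar\chi$, so that $\|g\|^2=\sum_\chi|\hat g(\chi)|^2$. The trivial character is $\chi_0$. Given $\cY$, define
\[
\beta(\chi)=\frac1n\sum_{y\in\cY}\chi(y),\qquad
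\cB g(x)=\frac1n\sum_{y\in\cY}g(xy),\qquad
\cB^*g(x)=\frac1n\sum_{y\in\cY}g(x/y).
\]
The operators $\cB$ and $\cB^*$ are adjoint. They multiply $\hat g(\chi)$ by $\beta(\chi)$ and $\overline{\beta(\chi)}$ respectively.

The letters $p$ and $y$ denote primes, $e(t)=e^{2\pi it}$, and $r\sim R$ means $R\leq r<2R$. The number $\epsilon>0$ is small and fixed. Implied constants may depend on $A$, $\Psi$ and $\epsilon$, except that the constant in an exponent $O(\epsilon)$ is absolute.

\section{Results quoted from the literature}

Our only use of \cite{OA} is through the following bound.

\begin{proposition}\label{pzero}
For $\chi\neq\chi_0$ and $1\leq x\leq q$,
\[
\Big|\sum_{m\leq x}\chi(m)\Big|+\Big|\sum_{m\leq x}\mu(m)\chi(m)\Big|\ll x^{7/8}q^\epsilon .
\]
\end{proposition}

\begin{proof}
Theorem 1.1 of \cite{OA} states that no Dirichlet $L$-function vanishes in $\Re s>7/8$. The Borel--Carath\'eodory and three circles theorems then give $L(s,\chi)^{\pm1}\ll(q(2+|\Im s|))^\epsilon$ for $\Re s\geq7/8+\epsilon$ in the usual way. Now apply Perron's formula and rescale $\epsilon$.
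\end{proof}

To count walks we need the distribution of points on a modular hyperbola.

\begin{proposition}\label{phyp}
Let $(cD,q)=1$ and $1\leq D\leq q$. The number of pairs $1\leq u,v\leq q$ with $uv\equiv c\pmod q$, and with $u$ and $v$ in prescribed classes mod $D$, is $\phi(q)/D^2+O(q^{1/2+\epsilon})$.
\end{proposition}

\begin{proof}
The Weil--Estermann bound implies that a product $I\times J$ of intervals mod $q$ contains $\phi(q)|I||J|/q^2+O(q^{1/2+\epsilon})$ points of any such hyperbola; see \cite{Sh}. Multiplication by the inverse of $D$ turns each of our progressions into an interval mod $q$ of length $q/D+O(1)$.
\end{proof}

Next we state a bound of Duke, Friedlander and Iwaniec. Here $\bar r$ is the inverse of $r$ mod $s$.

\begin{proposition}\label{pdfi}
For any integer $c\neq0$ and complex numbers $a_r,b_s$,
\[
\sum_{\substack{r\sim R,\ s\sim S\\(r,s)=1}}a_rb_s\,e\Big(\frac{c\bar r}{s}\Big)
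\ll\Big(\sum_r|a_r|^2\sum_s|b_s|^2\Big)^{1/2}(|c|+RS)^{3/8}(R+S)^{11/48+\epsilon}.
\]
\end{proposition}

\begin{proof}
This is Theorem 2 of \cite{DFI}.
\end{proof}

The last tool is Heath-Brown's identity.

\begin{proposition}\label{phb}
For $m\leq q$,
\[
\Lambda(m)=\sum_{j=1}^3(-1)^{j-1}\binom3j
\sum_{\substack{m_1\cdots m_{2j}=m\\ m_1,\dots,m_j\leq q^{1/3}}}\mu(m_1)\cdots\mu(m_j)\log m_{2j}.
\]
\end{proposition}

\begin{proof}
See \cite{HBid}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We begin by constructing a majorant for the primes. Put
\[
k=\lceil(A+10)K\rceil,\qquad M=10k^2,
\]
so that $Y\leq e^k$. Let $\cP$ be the set of primes $p\nmid q$ with $e^{2M}<p\leq q^{1/(20M)}$. It is disjoint from $\cY$. As $q$ has $O(\LL)$ prime factors, Mertens' theorem gives
\begin{equation}\label{rho}
\rho:=\prod_{p\in\cP}\Big(1-\frac1p\Big)\asymp\frac{K^4}{\LL}.
\end{equation}
In particular $n\rho^2\geq1$ and $3/\rho\leq\LL$. For $x\in G$, let $\theta(x)$ be the indicator that $x$ has no prime factor in $\cY$, and let $\sigma(x)$ be the indicator that it has none in $\cP$. Our majorant is
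\[
\nu=\theta\sigma/\rho .
\]

The first lemma says that the values of $\sigma$ which we shall meet behave like independent random variables. The factor $\theta$ removes the cases in which two of the numbers involved differ only by primes of $\cY$.

\begin{lemma}\label{lindep}
Let $s\leq4k$, and let $x_1,\dots,x_s$ be distinct expressions in $u\in G$, each of the form $u/(yy')$ with $y\neq y'$ in $\cY$, or of the form $ay/u$ with $y\in\cY$. There is a number $V\in[0,1]$ such that for every $I\subset\{1,\dots,s\}$,
\[
\E_u\prod_{i\leq s}\theta(x_i)\prod_{i\in I}\sigma(x_i)=V\rho^{|I|}+O(e^{-M}).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the product of the distinct primes of $\cY$ occurring in the expressions, so $Q\leq e^{8k^2}$. Put $v=aQ/u\in G$. Then $(u,v)$ runs over the solutions of $uv\equiv aQ\pmod q$ with $1\leq u,v\leq q$. Each $x_i$ is $u/r_i$ or $v/r_i$ for some $r_i\mid Q$, and expressions of the same kind have different $r_i$. The least positive residue of $x_i$ is the integer
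\[
\frac{u+j_iq}{r_i}\qquad\text{or}\qquad\frac{v+j_iq}{r_i},\qquad 0\leq j_i<r_i .
\]

Fix the classes of $u$ and $v$ mod $Q^2$. This fixes every $j_i$, and every $x_i$ mod $Q$. If some $x_i$ has a factor in common with $Q$, the pair of classes contributes nothing. Otherwise call the pair admissible. In an admissible pair, expressions of the same kind have different $j_i$. Indeed, $j_i=j_{i'}$ gives $r_ix_i=r_{i'}x_{i'}$ as integers, which forces $r_i=r_{i'}$.

Within an admissible pair we must sift by the primes $p\in\cY\cup\cP$ not dividing $Q$. Such a prime divides $x_i$ exactly when the relevant variable $u$ or $v$ is $-j_iq$ mod $p$. So $p$ removes a subset of $(\mathbb Z/p\mathbb Z)^2$ of some density $\delta(p)\leq4k/p$. For $p\in\cY$ this density does not depend on $I$. For $p\in\cP$ we have $p>Q$, so
\[
1-\delta(p)=(1-i_1/p)(1-i_2/p),
\]
where $i_1$ and $i_2$ count the indices in $I$ of the two kinds. Hence
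\[
\prod_{p\in\cP}(1-\delta(p))=\rho^{|I|}\big(1+O(k^2e^{-2M})\big).
\]

Apply inclusion--exclusion, keeping the terms with fewer than $M$ primes. By Bonferroni's inequalities, the error is at most the sum of the terms with exactly $M$ primes. Every product $d$ of at most $M$ sifting primes satisfies $d\leq q^{1/20}$, and involves at most $d^2$ pairs of classes mod $d$. Also $\sum_p\delta(p)\leq8kK\leq k^2$, so that
\[
\frac1{M!}\Big(\sum_p\delta(p)\Big)^M\leq(e/10)^M\leq e^{-M}.
\]
By Proposition \ref{phyp} with $D=dQ^2$, the number of surviving points in our admissible pair is therefore
\[
\frac{\phi(q)}{Q^4}\Big(\rho^{|I|}\prod_{p\in\cY,\ p\nmid Q}(1-\delta(p))+O(e^{-M})\Big)+O(q^{2/3}).
\]
Sum over the at most $Q^4=q^{o(1)}$ admissible pairs and divide by $\phi(q)$.
\end{proof}

The next lemma is the main step. It removes the weight $\nu$ from the mean square of $\cB g$. The denominator in its second term allows $g$ itself to be concentrated on a sparse set.

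\begin{lemma}\label{ltrace}
Let $\kappa=8k/(\rho\sqrt n)$. For every $g:G\to\mathbb R$ with $g\ll\LL$,
\[
\E\,\nu\,(\cB g)^2\leq\|\cB g\|^2+2\kappa\,\E_w\frac{g(w)^2}{1+\nu(a/w)}+O(\LL^{-7}).
\]
\end{lemma}

\begin{proof}
Put $\xi=\theta\cdot(\sigma/\rho-1)$ and $\omega=1+\nu$. Then $\nu\leq1+\xi$, $|\xi|\leq1/\rho$ and $1\leq\omega\leq2/\rho$. For $u\in G$, let $X_u$ be the symmetric matrix indexed by $\cY$ with zero diagonal and
\[
X_u(y,y')=\xi\big(u/(yy')\big)\sqrt{\omega(ay/u)\,\omega(ay'/u)}\qquad(y\neq y').
\]
We first show that $X_u$ has operator norm at most $\kappa n$ for almost all $u$.

Expand $\tr X_u^{2k}$ as a sum over closed walks of length $2k$ in the complete graph on $\cY$. Consider a walk with $v$ distinct vertices and $t$ distinct edges. Let $m_y$ and $m_{yy'}$ be their multiplicities, so that each of these two families sums to $2k$. The walk contributes
\begin{equation}\label{walk}
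\prod_{\{y,y'\}}\xi\big(u/(yy')\big)^{m_{yy'}}\prod_y\omega(ay/u)^{m_y}.
\end{equation}
We have
\[
\xi^m=\theta\cdot(\sigma/\rho-1)^m,\qquad \omega^m=1+\big((1+1/\rho)^m-1\big)\theta\sigma .
\]
Expand the second product in \eqref{walk} over subsets $S$ of the vertices, and write each $(\sigma/\rho-1)^m$ as a linear function of $\sigma$. For each $S$, apply Lemma \ref{lindep} to the edges of the walk together with the vertices in $S$. If $b$ is a random variable with values in $\{0,1\}$ and mean $\rho$, and $\mathbf E$ denotes its expectation, the average of \eqref{walk} over $u$ is
\[
\prod_{\{y,y'\}}\mathbf E(b/\rho-1)^{m_{yy'}}\sum_SV_S\prod_{y\in S}\rho\big((1+1/\rho)^{m_y}-1\big)+O\big((3/\rho)^{4k}e^{-M}\big),
\]
where $0\leq V_S\leq1$. There are at most $n^{2k}$ walks, so the errors total $O(e^{6k^2-M})=O(1)$.

The main term vanishes if some edge is used exactly once. Otherwise $v-1\leq t\leq k$. In that case we use $|\mathbf E(b/\rho-1)^m|\leq\rho^{1-m}$ for $m\geq2$, and we bound the sum over $S$ by
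\[
\prod_y\mathbf E(1+b/\rho)^{m_y}\leq\prod_y2(2/\rho)^{m_y-1}=4^k\rho^{v-2k}.
\]
So the main term is at most $4^k\rho^{v+t-4k}\leq4^k\rho^{2v-1-4k}$. At most $n^v(2k)^{2k}/v!$ walks have $v$ vertices. Since $n\rho^2\geq1$, we get
\[
\E_u\tr X_u^{2k}\ll1+(4k)^{2k}\rho^{-1-4k}\sum_{v\leq k+1}\frac{(n\rho^2)^v}{v!}
\ll n\Big(\frac{4k\sqrt n}{\rho}\Big)^{2k}=n4^{-k}(\kappa n)^{2k}.
\]
Thus the operator norm of $X_u$ exceeds $\kappa n$ for a proportion $O(n4^{-k})=O(\LL^{-10})$ of $u\in G$.

Now $\E\,\nu(\cB g)^2\leq\|\cB g\|^2+\E\,\xi(\cB g)^2$, and
\[
\E\,\xi(\cB g)^2=\frac1{n^2}\sum_{y,y'\in\cY}\E_x\,\xi(x)g(xy)g(xy').
\]
Write $J=\E_w\,g(w)^2/\omega(a/w)$. The terms with $y=y'$ contribute at most
\[
\frac{\|g\|^2}{n\rho}\leq\frac{2J}{n\rho^2}\leq\kappa J .
\]
In each other term substitute $x=u/(yy')$. These terms become
\[
\frac1{n^2}\E_u\sum_{y,y'}X_u(y,y')g_u(y)g_u(y'),\qquad g_u(y)=\frac{g(u/y)}{\sqrt{\omega(ay/u)}}.
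\]
As $\E_u\sum_yg_u(y)^2=nJ$, those $u$ for which the norm is at most $\kappa n$ contribute at most $\kappa J$. The remaining $u$ contribute $O(\LL^{-10}\rho^{-1}\LL^2)=O(\LL^{-7})$.
\end{proof}

We turn to character sums. We shall twice use the elementary bound
\begin{equation}\label{gcd}
\sum_{d,d'\leq q}|\alpha_d\alpha_{d'}|\frac{(d,d')}{\max(d,d')}
\leq\sum_{d\leq q}|\alpha_d|^2\sum_{d'\leq q}\frac{(d,d')}{d'}\ll q^\epsilon\sum_d|\alpha_d|^2 .
\end{equation}
The following lemma is an analogue for characters of a mean value theorem in \cite{DFI2}. We need only that its exponent $48/95$ exceeds $1/2$.

\begin{lemma}\label{ltype1}
Let $1\leq N\ll q$. Let $w$ be smooth and supported on $[1/2,2]$, with $w^{(j)}\ll_jq^{j\epsilon}$ for all $j\geq0$. If $\alpha_d$ is supported on $d\leq q^{48/95}$, then
\[
\sum_{\chi\neq\chi_0}\Big|\sum_d\alpha_d\chi(d)\Big|^2\Big|\sum_m\chi(m)w(m/N)\Big|^2\ll q^{1+O(\epsilon)}N\sum_d|\alpha_d|^2 .
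\]
\end{lemma}

\begin{proof}
We may suppose that $\alpha_d=0$ unless $(d,q)=1$. For each class $b$ mod $q$, invertible or not, let $c(b)=\sum_{dm\equiv b}\alpha_dw(m/N)$. Subtracting its mean from $c$ does not change its sum against a non-trivial character. By orthogonality, the left hand side is at most
\[
q\Big(\sum_b|c(b)|^2-\frac1q\Big|\sum_bc(b)\Big|^2\Big)=q\sum_{d,d'}\alpha_d\overline{\alpha_{d'}}\,\mathcal R(d,d'),
\]
where
\[
\mathcal R(d,d')=\sum_{dm\equiv d'm'\ (\mathrm{mod}\ q)}w(m/N)\overline w(m'/N)-\frac1q\Big|\sum_mw(m/N)\Big|^2 .
\]
Write $d=\ell r$ and $d'=\ell s$ with $(r,s)=1$, and split into dyadic ranges $r\sim R$, $s\sim S$. By conjugate symmetry we may assume that $R\leq S$.

The congruence says that $rm-sm'=jq$ for some $|j|\leq4SN/q$. The terms with $j=0$ contribute $O(N/S)$. For $j\neq0$ we have $m\equiv jq\bar r\pmod s$, and Poisson summation shows that the contribution of $j$ is
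\[
\sum_{h\in\mathbb Z}e\Big(\frac{hjq\bar r}{s}\Big)I(h,j),\qquad
I(h,j)=\int w\Big(\frac{sv}N\Big)\overline w\Big(\frac{rv}N-\frac{jq}{sN}\Big)e(-hv)\,dv .
\]
Integration by parts shows that the terms with $|h|>q^{2\epsilon}S/N$ are negligible.

As a function of a real variable $j$, the quantity $I(0,j)$ has integral $N^2|\int w|^2/q$. Its supremum and total variation are $O(q^\epsilon N/S)$. Also $\sum_mw(m/N)=N\int w+O(q^\epsilon)$. The terms with $h=0$ therefore cancel the subtracted term in $\mathcal R$, up to an acceptable error, and
\[
\mathcal R(d,d')=\sum_{0<|j|\leq4SN/q}\ \sum_{0<|h|\leq q^{2\epsilon}S/N}e\Big(\frac{hjq\bar r}{s}\Big)I(h,j)+O\Big(q^{2\epsilon}\frac NS\Big).
\]
Since $1/S\ll(d,d')/\max(d,d')$, the error term is handled by \eqref{gcd}.

There are $O(q^{2\epsilon-1}S^2)$ pairs $(h,j)$, and each has $|hjq|\ll q^{2\epsilon}S^2$. In $I(h,j)$ we have $v\asymp N/S$. For fixed $v$, the integrand has first and mixed second derivatives $O(q^{2\epsilon})$ in the variables $r/R$ and $s/S$, so it can be removed by partial summation. By Proposition \ref{pdfi}, the total for a given $\ell$ is
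\[
\ll q^{O(\epsilon)}\,\frac{S^2}q\cdot\frac NS\cdot S^{47/48}\sum_{\ell\mid d}|\alpha_d|^2\ll q^{O(\epsilon)}N\sum_{\ell\mid d}|\alpha_d|^2,
\]
because $S^{95/48}\leq q$. Summing over $\ell$, $R$ and $S$ completes the proof.
\end{proof}

Let $W$ be the set of $\chi\neq\chi_0$ with $|\beta(\chi)|\geq K^{-5}$. Our last lemma shows that these characters barely correlate with the primes.

\begin{lemma}\label{lW}
There is an absolute constant $c>0$ such that
\[
\sum_{\chi\in W}\Big|\sum_p\chi(p)\Psi(p/q)\log p\Big|^2\ll q^{2-c}.
\]
\end{lemma}

\begin{proof}
Put $\delta=1/1000$. We first build an amplifier. For $q^\delta\leq Z\leq q$, let $\lambda=\lfloor\log Z/\log Y\rfloor$ and write
\[
\Gamma(\chi)=\beta(\chi)^\lambda=\sum_{d\leq Z}\gamma_d\chi(d).
\]
The coefficients $\gamma_d$ are non-negative, have sum $1$, and are supported on $(d,q)=1$. Since $Y\geq n\geq\LL^2$, we have $\lambda\leq\LL/(2K)$. By unique factorisation and the hypothesis on $n$,
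\[
\gamma_d\leq\lambda!/n^\lambda\leq(\LL/n)^\lambda\leq Y^{-2\lambda/5}\leq(Y/Z)^{2/5}.
\]
Consequently
\begin{equation}\label{amp}
\sum_d\gamma_d^2\ll q^\epsilon Z^{-2/5},\qquad |\Gamma(\chi)|^2\geq K^{-10\lambda}\gg q^{-\epsilon}\quad(\chi\in W).
\end{equation}

By orthogonality, higher prime powers contribute $O(q^{3/2+\epsilon})$ in mean square, so we may work with $\sum_m\Lambda(m)\chi(m)\Psi(m/q)$. Apply Proposition \ref{phb}, and localise each variable to an interval $[N_i/2,2N_i]$, $N_i\geq1$, by a smooth dyadic partition of unity. Only $O(\LL^6)$ terms survive, and they have $q\ll\prod N_i\leq64q$. Separate the variables in $\Psi$ by Mellin inversion. This twists each of them by $m^{it}$, and the range $|t|>q^\epsilon$ is negligible. It is thus enough to bound
\[
\mathcal M=\sum_{\chi\in W}\prod_i|D_i(\chi)|^2,
\]
where there are at most six sums $D_i$, of lengths $N_i$. The coefficients of $D_i$ are $1$, $\log m$ or $\mu(m)1_{m\leq q^{1/3}}$, multiplied by $m^{it}$ and a smooth cutoff.

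Suppose first that some $N_i=U$ lies in $[q^\delta,10q^{1/3}]$. Proposition \ref{pzero} and partial summation give $D_i(\chi)\ll q^{O(\epsilon)}U^{7/8}$. The other factors multiply to a sum over $x\leq X$, where $X\asymp q/U$, with coefficients $O(q^\epsilon)$. Insert the amplifier with $Z=X$ and extend the sum to all characters. By orthogonality,
\[
\mathcal M\ll q^{1+O(\epsilon)}U^{7/4}\sum_{d,d'}\gamma_d\gamma_{d'}\,\#\{x,x'\leq X: dx\equiv d'x'\ (\mathrm{mod}\ q)\}.
\]
Write $d/d'=r/s$ in lowest terms, where by symmetry $r\leq s\leq X$. Then $rx-sx'=jq$ with $|j|\leq sX/q$, and each $j$ determines $x$ mod $s$. So the count is $O(X^2/q+X/s)$. By \eqref{gcd} and \eqref{amp},
\[
\mathcal M\ll q^{O(\epsilon)}U^{7/4}\big(X^2+qX^{3/5}\big)
\ll q^{2+O(\epsilon)}\big(U^{-1/4}+U^{23/20}q^{-2/5}\big)\ll q^{2-\delta/4+O(\epsilon)}.
\]
In the last step we used $U^{23/20}q^{-2/5}\ll q^{-1/60}$.

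In the remaining case, every $N_i$ is below $q^\delta$ or above $10q^{1/3}$. At most two are of the second type, and these do not carry the M\"obius function. Hence the longest factor has smooth coefficients and length $N\gg q^{1/2-2\delta}$. The others multiply to a sum with coefficients $a_x\ll q^\epsilon$, supported on $x\ll q/N$. Take $Z=q^\delta$, and let $\alpha$ be the Dirichlet convolution of $(a_x)$ and $(\gamma_d)$. It is supported on $d\ll q^{1/2+3\delta}$, and $1/2+3\delta<48/95$. By Cauchy--Schwarz, the divisor bound and \eqref{amp},
\[
\sum_d|\alpha_d|^2\ll q^{O(\epsilon)}\,\frac qN\,q^{-2\delta/5}.
\]
Now \eqref{amp} and Lemma \ref{ltype1} give $\mathcal M\ll q^{2-2\delta/5+O(\epsilon)}$. The lemma follows with $c=\delta/5$ on taking $\epsilon$ small enough.
\end{proof}

We can now prove Theorem \ref{t2}. By the prime number theorem,
\[
\vartheta:=\sum_p\Psi(p/q)\log p=q\big(1+O(1/\LL)\big).
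\]
Define $f:G\to\mathbb R_{\geq0}$ by $f(p)=\phi(q)\vartheta^{-1}\Psi(p/q)\log p$ on primes, and $f=0$ elsewhere. Then $\E f=1$ and $f\ll\LL$. On the support of $f$ we have $\nu=1/\rho$. So by \eqref{rho} there is a number $\Delta\asymp K^4$ for which $f$ and $f_0=f-1$ satisfy
\begin{equation}\label{maj}
f\leq\Delta\nu,\qquad|f_0|\leq\Delta(1+\nu),\qquad\E|f_0|\leq2 .
\end{equation}

We first estimate
\[
\Sigma=\sum_\chi|\hat f_0(\chi)|^2|\beta(\chi)|^2 .
\]
With $g_1=\cB^*f_0$ we have $\Sigma=\|g_1\|^2=\E\,f_0\,\cB g_1$. Cauchy--Schwarz, \eqref{maj} and Lemma \ref{ltrace} give
\[
\Sigma^2\leq2\Delta\,\E(1+\nu)(\cB g_1)^2\ll\Delta\big(\|\cB g_1\|^2+\kappa\Sigma+\LL^{-7}\big).
\]
Since $\hat f_0(\chi_0)=0$, Lemma \ref{lW} shows that
\[
\|\cB g_1\|^2=\sum_\chi|\hat f_0(\chi)|^2|\beta(\chi)|^4\leq K^{-10}\Sigma+\sum_{\chi\in W}|\hat f(\chi)|^2\leq K^{-10}\Sigma+O(q^{-c}).
\]
Together these inequalities imply that
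\begin{equation}\label{Sigma}
\Sigma\ll\Delta(K^{-10}+\kappa)+\LL^{-3}.
\end{equation}

Now put $g(w)=f_0(a/w)$ and
\[
T=\frac1n\sum_{y\in\cY}\E_x\,f(x)f\big(a/(xy)\big)=\frac{\phi(q)}{n\vartheta^2}\sum_{y\in\cY}r(a/y).
\]
Then $T-1=\E\,f\,\cB g$. As $f_0$ is real, $|\hat g(\chi)|=|\hat f_0(\chi)|$, and hence $\|\cB g\|^2=\Sigma$. Moreover, by \eqref{maj},
\[
\E_w\frac{g(w)^2}{1+\nu(a/w)}=\E\frac{f_0^2}{1+\nu}\leq2\Delta .
\]
Using Cauchy--Schwarz and Lemma \ref{ltrace} a second time, and then \eqref{Sigma}, we obtain
\[
(T-1)^2\leq\Delta\,\E\,\nu(\cB g)^2\ll\Delta\big(\Sigma+\kappa\Delta+\LL^{-7}\big)\ll\Delta^2(K^{-10}+\kappa).
\]
Finally, $\Delta\asymp K^4$ and $\kappa\asymp K^{-3}\LL/\sqrt n$. Thus $(T-1)^2\ll K^{-2}+K^5\LL/\sqrt n$, which is Theorem \ref{t2}.

\section{Proof of Theorems \ref{t1} and \ref{t3}}

For Theorem \ref{t1}, take $A=3$ and $Y=\LL^2K^{12}$, and let $\cY$ consist of all primes up to $Y$ which do not divide $q$. Only $O(\LL)$ primes divide $q$, so $n=(1/2+o(1))\LL^2K^{11}$. This exceeds both $\LL^2$ and $\LL Y^{2/5}=\LL^{9/5+o(1)}$. Theorem \ref{t2} gives
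\[
\sum_{y\in\cY}r(a/y)=\frac{nq^2}{\phi(q)}\big(1+O(K^{-1/4})\big)>0 .
\]
So $p_1p_2y\equiv a\pmod q$ for some $y\in\cY$ and some primes $p_1,p_2\leq q$.

For Theorem \ref{t3}, let $\cY$ be the set of primes being counted, so that $r(a/y)=0$ for all $y\in\cY$. If $\cY$ had at least $\max(\LL^2K^{11},\LL Y^{2/5})$ elements, Theorem \ref{t2} would give the same positive asymptotic formula, which is a contradiction.

\end{document}
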